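\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\mathfrak c}
\newcommand{\bhm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sx}{\mathsf x}
\newcommand{\te}{\tilde e}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
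\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$ \textit{#1}}

\begin{document}

\title{Constraint damping on stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hintz showed that on subextremal Kerr spacetimes, large parameter constraint damping yields mode stability and an arbitrarily large indicial gap, provided a trace parameter $e>0$ is small. We prove this on every stationary asymptotically flat spacetime with outflow boundary, of any dimension $\geq4$, from each point of which some causal curve escapes. This includes extremal Kerr. We determine the exact range of $e$ for which the gap opens, and the exact growth rate of the first nontrivial stationary solution. We also prove local energy decay at any prescribed polynomial rate, and show that the escape condition is necessary for decay. The proof uses a single physical space current, whose positivity comes from the concavity of a time function.
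\end{abstract}

\maketitle

\section{Introduction}\label{SI}

Let $g$ be a metric of signature $(-,+,\ldots,+)$ on a manifold $M$ of dimension $n+1\geq4$. Write $\delta_g^*$ for the symmetric gradient, $\delta_g=-\dv$, and $\sfG_g=\mathrm{Id}-\frac12g\operatorname{tr}_g$. Consider the gauge-fixed Einstein equation $\mathrm{Ric}(g)-(\delta_g^*+\cC)\Upsilon(g)=0$, where $\cC\colon T^*M\to S^2T^*M$ is a bundle map. By the Bianchi identity, the gauge 1-form $\Upsilon(g)$ of a solution is annihilated by the \emph{constraint propagation wave operator}
\[
\Box_g^\cC=2\delta_g\sfG_g(\delta_g^*+\cC).
\]
One wants to choose $\cC$ so that the elements of its kernel decay. Given a timelike 1-form $\cd$ and parameters $e\in\R$, $h>0$, we set
\begin{equation}\label{EqIC}
P_h:=\Box_g^{\cC_h},\qquad \cC_h\omega:=h^{-1}\Bigl(2\cd\otimes_s\omega-\frac{2(1-e)}{n-1}\la\cd,\omega\ra g\Bigr).
\end{equation}

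For $n=3$ this is the family studied by Hintz \cite{H}. His main result \cite[Theorems~1.1 and 6.2]{H} concerns subextremal Kerr metrics, with $\cd=r^{-1}(\dd t-v\,\dd r)$ for large $r$. Given $C_0$, he takes $e>0$ small, constructs $\cd$, and takes $h$ small. Then $P_h$ has no outgoing modes with $\Im\sigma\geq0$, $\sigma\neq0$, no stationary solutions of size $\cO(r^{C_0})$, and no indicial roots in $-C_0\leq\Re\lambda<1$. We remove the restriction to Kerr, and we find the optimal range of $e$ and the optimal $C_0$.

We call a stationary asymptotically flat spacetime \emph{admissible} if its inner boundary, if any, is a spacelike or null outflow boundary. It satisfies the \emph{escape condition} if from every point, future causal curves reach the boundary or arbitrarily large radii. See Definition~\ref{DefAdm}. We assume no field equations and no further symmetries, and nothing about trapping, ergoregions, or surface gravity. Kerr spacetimes with $|a|\leq\bhm$ are examples.

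\begin{thm}[Mode stability and the sharp gap: rough form]\label{ThmI}
Let $(M,g)$ be admissible and satisfy the escape condition. Let $v\in(0,1)$ and
\begin{equation}\label{EqIRange}
0<e\leq e_*:=\frac{2v^2}{1+v^2}.
\end{equation}
There is a smooth stationary timelike 1-form $\cd$, equal to $r^{-1}(\dd t-v\,\dd r)$ for large $r$, such that the following holds for all sufficiently small $h>0$.
\begin{enumerate}
\item {\rm(Mode stability.)} $P_h$ has no nontrivial outgoing mode solutions with $\Im\sigma\geq0$, $\sigma\neq0$.
\item {\rm(Sharp growth at zero energy.)} Every stationary solution of size $o(r^{N_h})$ vanishes, and those of size $\cO(r^{N_h})$ form a one-dimensional space. Here $N_h+n-2$ is a root of the cubic \eqref{EqTheta}, and
\begin{equation}\label{EqIN}
N_h=\begin{cases}\bigl((3-e)v-\sqrt{(1-e)^2v^2+4e}\,\bigr)h^{-1}+\cO(1),&e<e_*,\\[2pt]
2\sqrt{(n-1)v/(3-e)}\;h^{-1/2}+\cO(1),&e=e_*.\end{cases}
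\end{equation}
In both cases $N_h\to\infty$ as $h\to0$.
\item {\rm(Indicial gap.)} No indicial root satisfies $-N_h<\Re\lambda<n-2$.
\end{enumerate}
The range \eqref{EqIRange} is optimal. For every other $e\in\R$ there is a constant $C$ such that, for all small $h$ and every $\cd$ of the stated form at infinity, some indicial root lies in $(-C,n-2)$.
\end{thm}

Solutions are understood to be of class $H^1_{\rm loc}$ up to the boundary. The precise form, Theorem~\ref{ThmT}, adds an estimate which is uniform in the closed upper half plane, and the invertibility of the zero energy operator for all weights in the gap. It also shows that for $e_*<e<1$ mode stability persists, while $N_h$ stays bounded.

The next result shows that the escape condition is exactly what is needed for decay.

\begin{thm}[Decay]\label{ThmIDecay}
Let $(M,g)$ be admissible.
\begin{enumerate}
\item In the setting of Theorem~\ref{ThmI}, let $k,\mu\geq0$. For all small $h$, solutions of $P_h\omega=0$ with smooth compactly supported data satisfy $\cE(t)\leq C\cE(0)$ for $t\geq0$, where $C$ is independent of $h,t,\omega$ and
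\[
\cE(t)=\int_{\{t\}\times X}r^{-\mu}\Bigl(1+\frac tr\Bigr)^k\bigl(|\nabla\omega|^2+h^{-1}r^{-2}|\omega|^2\bigr)\,\dd x.
\]
\item Suppose the escape condition fails. Then for \emph{every} smooth stationary bundle map $\cC$, some smooth solution of $\Box_g^\cC\omega=0$ is supported over a fixed compact set for $t\geq0$ and has energy bounded away from zero.
\end{enumerate}
\end{thm}

On spatially compact domains, the same method gives any prescribed exponential rate of decay (Theorem~\ref{ThmCpt}).

There are two limitations. For $e\leq0$ and $e\geq1$ we disprove the indicial gap, but do not decide whether mode stability by itself can hold. Also, we work at the $H^1$ level, whereas \cite[Theorem~6.2]{H} covers other Sobolev orders on subextremal Kerr.

\subsection{Context and motivation}

Constraint damping originates in numerical relativity \cite{BFHR,GMCH}. Its large parameter version was introduced by Hintz--Vasy \cite[\S8]{HV} for slowly rotating Kerr--de~Sitter black holes, and extended to all subextremal ones by Hintz--Petersen--Vasy \cite{HPV}. On subextremal Kerr, a small $\cC$ removes the decaying zero mode \cite{HHV,HGlue}. The nonlinear stability proof \cite{HStab}, however, needs the large gap obtained in \cite{H}.

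In \cite{HV,HPV,H} the 1-form $\cd$ is built by hand for the metric in question, and microlocal estimates are propagated along its flow. This treats the damping term as a transport operator, which requires small $e$. For example, the subprincipal symbol positivity in \cite[Lemma~4.4]{H} is reported there to hold only for $e$ below about $1.5\cdot10^{-4}v^2$. For $v=\frac12$, our range is $0<e\leq\frac25$.

\subsection{Elements of the proof}

The damping term of $P_h$ has the form of a linearized relativistic Euler operator. The fluid flows along $-\cd^\sharp$ and has sound speed
\[
c_s=\sqrt{e/(2-e)}.
\]
Condition \eqref{EqIRange} says that $0<c_s\leq v$, that is, the flow at infinity is sonic or supersonic.

We take $\cd$ proportional to the differential of a time function $\tau$, and seek a weight which makes the damping term symmetric positive in the sense of Friedrichs \cite{F}. The main new observation is Lemma~\ref{LemmaConcave}: if the weight contains the power $-(2+e)/e$ of the lapse of $\tau$, then concavity of $\tau$ gives positivity, for every $e\in(0,1)$.

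It then suffices to find a semiconcave $\tau$ such that, at each point, either the Hessian is very large or the flow is supersonic. We obtain it by smoothing the value function of an optimal escape problem. The semiconcavity of value functions and their description by finitely many smooth functions are ideas from control theory; see Cannarsa--Sinestrari \cite{CS} and Rifford \cite{R}. For the link between stationary metrics and navigation problems, see \cite{GHWW}.

To pass from the damping term to $P_h$ we use three ideas from \cite[\S8]{HV} and \cite[\S\S3, 5.2.6]{H}: the fiber inner product $B$, the use of the damping term as a multiplier, and the fact that a large multiple of its square compensates for the indefiniteness of $\Box_g$. We implement them by pointwise inequalities, which also allows for null boundaries.

\subsection{Outline}

In \S\ref{SK} we describe the spacetimes and construct escape functions. The energy current is built in \S\ref{SC}. The indicial roots are described in \S\ref{SM}, with the proof in Appendix~\ref{SA}. In \S\ref{SE} we choose $\cd$ and prove Theorem~\ref{ThmIDecay}. Theorem~\ref{ThmI} is proved in \S\ref{ST}.

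\section{Stationary spacetimes and escape functions}\label{SK}

\subsection{Assumptions and examples}

Let $X$ be a connected $n$-manifold, $n\geq3$, with compact and possibly empty boundary. Assume that the complement of a compact set is identified with $\{|x|>R_0\}\subset\R^n$, where $R_0>1$. Extend $r=|x|$ smoothly to $X$, with $1\leq r\leq R_0$ on the compact set. We write $f\in S^m$ if $\pa_x^\gamma f=\cO(r^{m-|\gamma|})$ for all $\gamma$ and large $r$. For tensors this refers to Cartesian components.

\begin{definition}\label{DefAdm}
A smooth Lorentzian metric $g$ on $M=\R_t\times X$ is \emph{admissible} if:
\begin{enumerate}
\item[(S)] $\pa_t$ is Killing and $\dd t$ is timelike (we let $t$ increase towards the future);
\item[(F)] $g-(-\dd t^2+\dd x^2)\in S^{-\eps_0}$ for some $\eps_0\in(0,1]$;
\item[(O)] the outward conormal of $\pa M$ is nonnegative on future causal vectors.
\end{enumerate}
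The \emph{escape condition} is:
\begin{enumerate}
\item[(E)] the causal future of each point meets $\pa M$ or contains points with arbitrarily large $r$.
\end{enumerate}
\end{definition}

The Cauchy problem with $C_c^\infty$ data and forcing is solved in $t\geq0$ by extending everything across $\pa M$ and restricting the solution. By (O), no boundary condition is needed.

\begin{example}
Consider Kerr--Newman with $a^2+\mathfrak q^2\leq\bhm^2$ on $r\geq\bhm$, in ingoing coordinates $(t_+,r,\theta,\phi)$. Put $\Delta=r^2-2\bhm r+a^2+\mathfrak q^2\leq r^2+a^2$. If $\dd t=\dd t_+-k(r)\,\dd r$, then
\[
(r^2+a^2\cos^2\theta)\la\dd t,\dd t\ra=\Delta k^2-2(r^2+a^2)k+a^2\sin^2\theta.
\]
This is negative for $k=1$. Where $\Delta>0$ it is convex in $k$ and also negative for $k=(r^2+a^2)/\Delta$. Interpolating, and shifting $\phi$ by a function of $r$, we obtain (S) and (F) in coordinates which agree with those of Boyer--Lindquist for large $r$, as in \cite{H}. The vector field $-\pa_r$ of the ingoing coordinates is future null, which gives (E). Together with $\Delta(\bhm)\leq0$ it also gives (O).

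More generally, (E) holds whenever the interior of $M$ is a domain of outer communications.
\end{example}

\subsection{Function spaces and indicial roots}\label{SsKb}

We write $\la\cdot,\cdot\ra$ for the inner product given by $g$ and identify vectors with covectors. Unless stated otherwise, $|\cdot|$ refers to a stationary Riemannian metric on $M$ which is Euclidean for large $r$. The volume density of $g$ is $\dd t\,\dd x$. For stationary 1-forms, set
\[
\|\omega\|_{H^{k,\beta}}^2=\sum_{j\leq k}\int_Xr^{2\beta-n}|r^j\nabla^j\omega|^2\,\dd x.
\]
Thus $r^{-\lambda}$ has finite norm exactly when $\Re\lambda>\beta$. For $n=3$ this is the space $\bar H_{\rm b}^{k,\beta-3/2}$ of \cite{H}.

Let $\hat P_h(0)$ be the restriction of $P_h$ to stationary 1-forms. Let $P_\infty$ be the same operator for the Minkowski metric and $\cd=r^{-1}(\dd t-v\,\dd r)$. It is elliptic on $\R^n\setminus\{0\}$ and homogeneous of degree $-2$. A number $\lambda\in\mathbb C$ is an \emph{indicial root} if $P_\infty$ annihilates a nonzero 1-form whose Cartesian components are homogeneous of degree $-\lambda$.

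We use the following classical facts \cite{K,LM}, in which the spaces are taken on $\R^n\setminus\{0\}$.
\begin{itemize}
\item Each vertical strip of finite width contains finitely many roots.
\item If no root has real part $\beta$, then $P_\infty\colon H^{2,\beta}\to H^{0,\beta+2}$ is invertible.
\item For two such weights and a right-hand side in both spaces, the two solutions differ by a finite sum of solutions $r^{-\lambda}\sum_j(\log r)^j\phi_j(x/r)$ of the homogeneous equation. Here $\lambda$ runs over the roots with real part between the two weights. Simple poles of the inverse indicial family produce no logarithms.
\end{itemize}

\subsection{Escape functions}

For $\xi\in T_x^*X$ put
\[
F(\xi):=\max\{\xi(W)\colon W\in T_xX,\ \pa_t+W\text{ is causal}\}.
\]
This function is locally Lipschitz on $T^*X$ and convex in $\xi$, and $F(\xi)=(1+o(1))|\xi|$ as $r\to\infty$. If $F(\xi)<1$, then $\dd t-\xi$ is timelike and has the same orientation as $\dd t$.

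\begin{lemma}[Escape functions]\label{LemmaEsc}
Assume {\rm(S)}, {\rm(O)}, {\rm(E)}. Let $K=\{r\leq R\}$ with $R>R_0$, and let $I\subset(0,\infty)$ be a nonempty open interval. There exist $\varphi_1,\ldots,\varphi_J\in C^\infty(X)$ such that
\[
x\in K,\quad\varphi_j(x)=\max_i\varphi_i(x)\quad\Longrightarrow\quad F(\dd\varphi_j(x))\in I.
\]
The same holds for $K=X$ if $X$ is compact.
\end{lemma}

\begin{proof}
Embed $\{r\leq R+1\}$, or $X$ in the compact case, in its double $\tilde X$, and extend $g$ subject to (S). The vectors $W$ with $\pa_t+W$ causal form a smooth field of ellipsoids. A partition of unity gives vector fields $W_0,\ldots,W_m$ such that these ellipsoids are $\{W_0+\sum b_iW_i\colon|b|\leq1\}$. A \emph{control} of duration $s(b)\geq0$ is a measurable map $b$ from $[0,s(b)]$ to the closed unit ball. Let $\Phi_b$ be the time $s(b)$ flow of $W_0+\sum b_i(s)W_i$.

Let $\rho\in C^\infty(\tilde X)$ be nonnegative with zero set $K$. Fix $v'\in I$ and put
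\[
\varphi_b=\rho\circ\Phi_b-v's(b),\qquad\varphi_*=\sup_b\varphi_b.
\]
By (E), each $x\in K$ is moved out of $K$ by some control. (A causal curve which reaches $\pa M$ leaves $K$ when continued in a timelike direction, by (O).) By compactness, finitely many controls suffice. After multiplying $\rho$ by a large constant, we thus have $\varphi_*\geq1$ on $K$. Only controls with $s(b)\leq\max\rho/v'$ matter, and the corresponding $\varphi_b$ are bounded in $C^2$. In particular $\varphi_*$ is continuous.

Suppose that $x\in K$ and $\varphi_b(x)\geq\varphi_*(x)-\eps^2$, with $\eps>0$ small. We claim that
\begin{equation}\label{EqHJ}
|F(\dd\varphi_b(x))-v'|\leq C\eps,
\end{equation}
with $C$ independent of $x,b,\eps$. First precede $b$ by any constant control $b'$ of duration $\eps$. This gives $\varphi_b(\Phi_{b'}x)-v'\eps\leq\varphi_*(x)\leq\varphi_b(x)+\eps^2$. By Taylor's formula, $F(\dd\varphi_b(x))\leq v'+C\eps$.

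Next, $\rho(x)=0$ and $\rho(\Phi_bx)\geq\frac12$, so $s(b)$ has a uniform positive lower bound. Split $b$ into its initial part $b'$ of duration $\eps$ and the remainder $b''$. Then $\varphi_b=\varphi_{b''}\circ\Phi_{b'}-v'\eps$, so
\[
\varphi_b(\Phi_{b'}^{-1}x)=\varphi_{b''}(x)-v'\eps\leq\varphi_b(x)+\eps^2-v'\eps.
\]
On the other hand, $\varphi_b(x)-\varphi_b(\Phi_{b'}^{-1}x)\leq\eps F(\dd\varphi_b(x))+C\eps^2$. This proves \eqref{EqHJ}.

Fix $\eps$ with $[v'-C\eps,v'+C\eps]\subset I$, and cover $K$ by finitely many of the open sets $\{\varphi_b>\varphi_*-\eps^2\}$. The corresponding functions, extended from a neighborhood of $K$ to $X$, have the required property.
\end{proof}

\section{General theory of large parameter constraint damping}\label{SC}

In this section $e\in(0,1)$, so $c_s\in(0,1)$. Let $\tau$ be a function with timelike differential which increases towards the future. Put
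\[
\cN=(-\la\dd\tau,\dd\tau\ra)^{-1/2},\qquad u=-\cN\nabla\tau,\qquad H=-\cN\nabla^2\tau.
\]
Thus $u$ is a future unit vector field. We take $\cd=r^{-1}\dd\tau=-fu$, where $f=(r\cN)^{-1}$. With $\Box=-\nabla^\mu\nabla_\mu$, the definition \eqref{EqIC} becomes
\begin{equation}\label{EqP}
P_h\omega=\Box\omega-\mathrm{Ric}(\omega)+2h^{-1}\dv T(f\omega),\qquad T(\eta)=u\otimes\eta+\eta\otimes u-e\la u,\eta\ra g.
\end{equation}

\subsection{The damping term and concave time functions}

Write $\eta=\alpha u+q$ with $q\perp u$. On $u^\perp$, norms and dot products refer to $g$. For a covector $\zeta$, write $\zeta_0=\zeta(u)$ and $\zeta'=\zeta|_{u^\perp}$. Define an inner product and a current by
\[
B(\eta,\eta)=e\alpha^2+|q|^2,\qquad j[\eta]=\bigl(e(2-e)\alpha^2+|q|^2\bigr)u+2e\alpha q.
\]
By Cauchy--Schwarz,
\begin{equation}\label{EqSound}
\zeta(j[\eta])\geq(\zeta_0-c_s|\zeta'|)\bigl(e(2-e)\alpha^2+|q|^2\bigr).
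\end{equation}
For a symmetric 2-tensor $H$ whose trace over $u^\perp$ is $\theta$, set
\begin{align*}
Q_u[H](\eta)&=\theta\bigl(e(2+e)\alpha^2+|q|^2\bigr)+2H(q,q)+4(2+e)\alpha H(u,q)\\
&\qquad+\Bigl((4-e^2)\alpha^2+\frac{2+e}e|q|^2\Bigr)H(u,u).
\end{align*}

\begin{lemma}[Weighted identity]\label{LemmaId}
Let $w=\cN^{-(2+e)/e}\exp(-\psi)$, with $\psi$ smooth. Then
\[
2wB(\dv T(\eta),\eta)=\dv(wj[\eta])+w\bigl(Q_u[H](\eta)+\dd\psi(j[\eta])\bigr).
\]
\end{lemma}

\begin{proof}
We have $\la\nabla_Yu,q\ra=H(Y,q)$ for $q\perp u$. Hence $\dv u=\theta$, and $\mathsf a=\nabla_uu$ satisfies $\mathsf a\cdot q=H(u,q)$. Moreover $\dd\log\cN=H(u,\cdot)$.

Since $T=2\alpha\,u\otimes u+e\alpha g+u\otimes q+q\otimes u$, the coefficient of $u$ in $\dv T$ and the $u^\perp$-part of $\dv T$ are
\[
(2-e)u\alpha+2\theta\alpha+\dv q+\mathsf a\cdot q,\qquad(\nabla_uq)'+e(\nabla\alpha)'+\theta q+\nabla_qu+2\alpha\mathsf a.
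\]
Pairing these with $2e\alpha$ and $2q$ gives
\[
2B(\dv T,\eta)=\dv j+\theta\bigl(e(2+e)\alpha^2+|q|^2\bigr)+2H(q,q)+2(2+e)\alpha H(u,q).
\]
Finally, $w\dv j=\dv(wj)+w\bigl(\frac{2+e}eH(u,j)+\dd\psi(j)\bigr)$.
\end{proof}

\begin{lemma}[Concavity gives positivity]\label{LemmaConcave}
If $H$ is positive semidefinite, then $Q_u[H](\eta)\geq c|H||\eta|^2$. The constant $c>0$ is uniform for $u$ in compact sets.
\end{lemma}

\begin{proof}
By linearity in $H$ and compactness, it suffices to show that $Q_u[\zeta\otimes\zeta]$ is positive definite for $\zeta\neq0$. Expanding the squares, one checks that
\begin{align*}
Q_u[\zeta\otimes\zeta](\eta)&=\frac{2+e}e\bigl|e\alpha\zeta'+\zeta_0q\bigr|^2+\frac{2+e}{2-e}\bigl((2-e)\zeta_0\alpha+\zeta'\cdot q\bigr)^2\\
&\qquad+|\zeta'|^2|q|^2+\frac{2-3e}{2-e}(\zeta'\cdot q)^2.
\end{align*}
Since $e<1$, we have $\frac{2-3e}{2-e}>-1$, so the second line is at least $c|\zeta'|^2|q|^2$. Suppose the whole expression vanishes. If $\zeta'\neq0$, then $q=0$, and the first square gives $\alpha=0$. If $\zeta'=0$, then $\zeta_0\neq0$, and the two squares give $q=0$ and $\alpha=0$.
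\end{proof}

\begin{lemma}[Supersonic points]\label{LemmaSuper}
Suppose that $\dd\tau=\dd t-\xi$ at a point, where $\xi\in T^*X$ and $F=F(\xi)<1$. Then
\[
\xi_0-c_s|\xi'|\geq(2F-1-c_s)\,\dd t(u).
\]
\end{lemma}

\begin{proof}
We have $\xi'=(\dd t)'$. The covector $\zeta=F\,\dd t-\xi$ is nonnegative on future causal vectors and vanishes on a nonzero one. Therefore $\zeta_0=|\zeta'|=(1-F)|\xi'|$. It follows that $\xi_0-c_s|\xi'|=F\,\dd t(u)-(1-F+c_s)|\xi'|$. Now use $|\xi'|\leq\dd t(u)$.
\end{proof}

\subsection{The energy current}

\begin{prop}[Energy current]\label{PropJ}
Let $g$ be admissible, and let $\tau=t-\varphi(x)$ with $\varphi=vr$ for large $r$. (Alternatively, assume {\rm(S)} with $X$ compact, and put $r=1$.) Suppose that $\psi\in C^\infty(\{t\geq0\})$ satisfies
\begin{equation}\label{EqPos}
|\dd\psi|\leq Cr^{-1},\qquad Q_u[H](\eta)+\dd\psi(j[\eta])\geq cr^{-1}|\eta|^2\quad\text{for all }\eta.
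\end{equation}
Let $w$ be as in Lemma~\ref{LemmaId}, and put $D[\omega]=|\nabla\omega|^2+h^{-1}r^{-2}|\omega|^2$. For small $h$ there is a vector field $J[\omega]$ with
\begin{equation}\label{EqJ}
\dv J+cwr^{-1}D[\omega]\leq Chwr|P_h\omega|^2,\qquad cwD[\omega]\leq\dd t(J)\leq CwD[\omega].
\end{equation}
The constants $c,C>0$ are independent of $h$. Moreover, $w^{-1}J$ is a quadratic form in $(\omega,\nabla\omega)$ with stationary coefficients, and $\zeta(J)\geq0$ for every covector $\zeta$ which is nonnegative on future causal vectors.
\end{prop}

\begin{proof}
We take $\omega$ real. In the complex case one adds the currents of $\Re\omega$ and $\Im\omega$.

\pfstep{Constant coefficients.} Work first on Minkowski space with $u=\pa_0$. Write $\omega=e^{-1/2}p\,u+q$ and use the norm $|\omega|^2=B(\omega,\omega)=p^2+|q|^2$. Repeated spatial indices are summed, and $\pa'$ is the spatial gradient. In these variables, $\dv T(\omega)$ is
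\[
\cL\omega:=\bigl((2-e)\pa_0p+\sqrt e\,\pa_iq_i,\ \pa_0q+\sqrt e\,\pa'p\bigr).
\]
For a function $z$, the standard current $\mathcal J[z]=((\pa_0z)^2+|\pa'z|^2,\,-2\pa_0z\,\pa'z)$ has divergence $2\Box z\,\pa_0z$. Put
\begin{gather*}
\phi=\pa_0p+\pa_iq_i,\qquad\mathsf E_i=\pa_0q_i+\pa_ip,\qquad\mathsf F_{ij}=\pa_iq_j-\pa_jq_i,\\
\mathcal K=\bigl(\phi^2+|\mathsf E|^2+\tfrac12\mathsf F_{ij}\mathsf F_{ij},\ -2(\phi\mathsf E_i+\mathsf F_{ij}\mathsf E_j)\bigr).
\end{gather*}
We have $\Box p=\pa_0\phi-\pa_i\mathsf E_i$, $\Box q_j=\pa_0\mathsf E_j-\pa_j\phi-\pa_i\mathsf F_{ij}$, and $\pa_0\mathsf F_{ij}=\pa_i\mathsf E_j-\pa_j\mathsf E_i$. Therefore $\dv\mathcal K=2\phi\Box p+2\mathsf E\cdot\Box q$. Since $\mathsf F$ is antisymmetric, $\mathsf F\mathsf E\perp\mathsf E$ and $|\mathsf F\mathsf E|^2\leq\frac12\mathsf F_{ij}\mathsf F_{ij}|\mathsf E|^2$. So $\mathcal K$ is future causal or zero. The current
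\[
J_2=(2-e-\sqrt e)\mathcal J[p]+(1-\sqrt e)\sum_i\mathcal J[q_i]+\sqrt e\,\mathcal K
\]
has positive coefficients and satisfies
\begin{equation}\label{EqJ2}
2B(\Box\omega,\cL\omega)=\dv J_2.
\end{equation}

Next let $Y=(\pa_0|\omega|^2,-\pa'|\omega|^2)$ and $Z=(0,\ q_i\pa_jq_j-q_j\pa_jq_i)$. Then
\[
2B(\Box\omega,\omega)=\dv Y+2|\pa'\omega|^2-2|\pa_0\omega|^2,\qquad(\pa_iq_i)^2=\pa_iq_j\,\pa_jq_i+\dv Z.
\]
Since $2-e>1$ and $e<\sqrt e$, the formula for $\cL$ gives
\[
|\pa_0\omega|^2\leq C|\cL\omega|^2+\sqrt e\bigl(|\pa'p|^2+(\pa_iq_i)^2\bigr)\leq C|\cL\omega|^2+\sqrt e\bigl(|\pa'\omega|^2+\dv Z\bigr).
\]
We multiply this by $2e^{-1/4}$ and put $J_1=Y-2e^{1/4}Z$. As $e^{1/4}<1<e^{-1/4}$, we obtain
\begin{equation}\label{EqJ1}
2B(\Box\omega,\omega)\geq\dv J_1+c|\pa\omega|^2-C|\cL\omega|^2.
\end{equation}

\pfstep{Fluxes.} Let $\zeta_0=1$ and $|\zeta'|\leq1$. Put $\tilde\pa_i=\pa_i-\zeta_i\pa_0$ and
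\[
|\pa\omega|_\zeta^2=\sum_i|\tilde\pa_i\omega|^2+(1-|\zeta'|^2)|\pa_0\omega|^2.
\]
Then $\zeta(\mathcal J[z])=|\pa z|_\zeta^2$. Also $\pa_0-\zeta_i\pa_i=(1-|\zeta'|^2)\pa_0-\zeta_i\tilde\pa_i$ and $\zeta(Z)=q_i(\zeta_i\tilde\pa_j-\zeta_j\tilde\pa_i)q_j$. Together with \eqref{EqSound}, this gives
\begin{equation}\label{EqFlux}
\zeta(J_2)\geq(1-\sqrt e)|\pa\omega|_\zeta^2,\qquad|\zeta(J_1)|\leq C|\omega||\pa\omega|_\zeta,\qquad\zeta(j[\omega])\geq(1-c_s)|\omega|^2.
\end{equation}

\pfstep{Variable coefficients.} The expressions $\cL\omega$, $J_1$, $J_2$ are contractions of $\omega$ and $\nabla\omega$ with tensors built from $g$ and $u$. They are therefore defined on $(M,g)$, and the algebraic inequalities \eqref{EqFlux} remain true. In computing divergences, the only new terms come from $\nabla u=\cO(r^{-1})$ and from the curvature, which is $\cO(r^{-2})$.

The $B$-norm is uniformly equivalent to the reference norm, and $f$ is comparable to $r^{-1}$. Furthermore $\dd\log f$ and $\dd\log w$ are $\cO(r^{-1})$, and $\dv T(f\omega)=f\cL\omega+\cO(r^{-2}|\omega|)$. Write $\Box'=\Box-\mathrm{Ric}$. Then \eqref{EqJ2}, \eqref{EqJ1}, Lemma~\ref{LemmaId}, and \eqref{EqPos} give
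\begin{align*}
2wB(\Box'\omega,\cL\omega)&\geq\dv(wJ_2)-C\tfrac wr\bigl(|\nabla\omega|^2+r^{-2}|\omega|^2\bigr),\\
2wB(\Box'\omega,f\omega)&\geq\dv(wfJ_1)+\tfrac wr\bigl(c|\nabla\omega|^2-C|\cL\omega|^2-Cr^{-2}|\omega|^2\bigr),\\
4wB(\dv T(f\omega),\cL\omega)&\geq\tfrac wr\bigl(c|\cL\omega|^2-Cr^{-2}|\omega|^2\bigr),\\
4wB(\dv T(f\omega),f\omega)&\geq\dv(2wf^2j[\omega])+c\tfrac wrr^{-2}|\omega|^2.
\end{align*}
Add these with the factors $1$, $\Gamma$, $h^{-1}$, $\Gamma h^{-1}$, and set
\[
J=w\bigl(J_2+\Gamma fJ_1+2\Gamma h^{-1}f^2j[\omega]\bigr).
\]
Fixing $\Gamma$ large and then taking $h$ small, we get
\[
2wB(P_h\omega,\cL\omega+\Gamma f\omega)\geq\dv J+c\tfrac wr\bigl(D[\omega]+h^{-1}|\cL\omega|^2\bigr).
\]
Cauchy--Schwarz gives the first inequality in \eqref{EqJ}.

For small $h$, \eqref{EqFlux} implies $\zeta(J)\geq cw(|\nabla\omega|_\zeta^2+h^{-1}r^{-2}|\omega|^2)$, uniformly in $|\zeta'|\leq1$. The remaining claims follow, since $\dd t$ is uniformly timelike.
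\end{proof}

\section{Indicial roots on Minkowski spacetime}\label{SM}

In this section $e\in\R$ is arbitrary. Put
\begin{gather*}
d=n-1,\qquad y=n-2-\lambda,\qquad\kappa=\frac h{2v},\qquad\te=\frac e{v^2},\qquad E=e+\te,\\
L=l(l+d-1),\qquad\sx=y+\kappa\bigl(L+(d-1)y-y^2\bigr).
\end{gather*}
Note that $e\leq e_*$ if and only if $E\leq2$. With $V=r^{-1}(\pa_t+v\pa_r)$ and the nonnegative Laplacian $\Delta$, we have
\[
P_\infty\omega=\Delta\omega+2h^{-1}\dv\bigl(V\otimes\omega+\omega\otimes V-e\la V,\omega\ra g\bigr).
\]
By the Hodge decomposition on $\Sph^d$, it suffices to consider two kinds of $\omega$, written as vector fields.
\begin{itemize}
\item \emph{Scalar type $l\geq0$:} $\omega=r^{-\lambda}(v^{-1}f_1Y\pa_t+f_2Y\pa_r+L^{-1/2}f_3Z)$. Here $Y$ is a spherical harmonic of degree $l$, $Z=r\nabla Y$, and the $f_i$ are constants. For $l=0$ the last term is absent.
\item \emph{Vector type $l\geq1$:} $\omega=r^{-\lambda}Z$. Here $Z$ is a divergence-free vector field on $\Sph^d$ with rough Laplace eigenvalue $L-1$, extended so that its Cartesian components have degree $0$.
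\end{itemize}

\begin{lemma}[Indicial family]
On vector type $l$, the operator $\kappa r^2P_\infty$ acts as $\sx+1$. On scalar type $l\geq1$ it acts as
\[
\mathsf M=\begin{pmatrix}\sx&y&-\sqrt L\\\te(y-d)&\sx+(1-e)y+d(e+\kappa)&-(1+2\kappa)\sqrt L\\\te\sqrt L&-(e+2\kappa)\sqrt L&\sx+1+(2-d)\kappa\end{pmatrix},
\]
and on scalar type $0$ as the upper left $2\times2$ block of $\mathsf M$.
\end{lemma}

\begin{proof}
The radial part of $r^2\Delta$ contributes $(d-1)y-y^2$. The spherical Laplacian, acting on Cartesian components, is $L$ on $Y\pa_t$ and on vector type fields. In scalar type it maps
\[
Y\pa_r\mapsto(L+d)Y\pa_r-2Z,\qquad Z\mapsto(L+2-d)Z-2LY\pa_r.
\]
For the damping term we use, for $Z$ of either type,
\begin{align*}
\dv(r^{y-d}Y\pa_r)&=r^{y-d-1}yY,\qquad\dv(r^{y-d}Z)=r^{y-d-1}\dv_{\Sph^d}Z,\\
\dv(r^{y-d}Y\pa_r\otimes\pa_r)&=r^{y-d-1}yY\pa_r,\\
\dv\bigl(r^{y-d}(\pa_r\otimes Z+Z\otimes\pa_r)\bigr)&=r^{y-d-1}\bigl((y+1)Z+(\dv_{\Sph^d}Z)\pa_r\bigr).
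\end{align*}
In scalar type we have $\dv_{\Sph^d}Z=-LY$, and the gradient of $-e\la V,\omega\ra$ is
\[
v(\te f_1-ef_2)r^{y-d-1}\bigl((y-d)Y\pa_r+Z\bigr).
\]
In vector type both vanish. Collecting terms gives the claim.
\end{proof}

Expanding along the last column, we find
\begin{equation}\label{EqDet}
\begin{split}
\cP:=\det\mathsf M&=\bigl(\sx+1+(2-d)\kappa\bigr)\cP_0+L\bigl[\bigl(\te-(1+2\kappa)(e+2\kappa)\bigr)\sx-d\kappa\te\bigr],\\
\cP_0&:=\sx^2+\bigl((1-e)y+d(e+\kappa)\bigr)\sx+\te y(d-y).
\end{split}
\end{equation}
For $l=0$ the relevant determinant is $\cP_0=y\Theta(y)$, where $\Theta$ is the cubic
\begin{equation}\label{EqTheta}
\Theta(y)=y\bigl(\xi^2+(1-e)\xi-\te\bigr)+d\bigl((e+\kappa)\xi+\te\bigr),\qquad\xi=1+\kappa(d-1-y).
\end{equation}
(For $n=3$, $-4v^2\Theta$ is the polynomial $p_{\mathrm s0}$ of \cite[\S A.2]{H}.) At $y=0$, the quotient $\cP/(\kappa L)$ is quadratic in $L$ and vanishes at $L=d$. Comparing leading and constant coefficients gives
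\begin{equation}\label{EqP0}
\cP|_{y=0}=\kappa L(L-d)\bigl(\kappa^2L+\te-(1+(2-d)\kappa)(e+\kappa)\bigr).
\end{equation}

\begin{thm}[Indicial roots]\label{ThmM}
Let $v\in(0,1)$.
\begin{enumerate}
\item Let $e\in(0,1)$. For small $h$ there is $N_h>0$ with $\Theta(N_h+n-2)=0$ such that the only indicial roots in $-N_h\leq\Re\lambda\leq n-2$ are $\lambda=n-2$, in scalar types $0$ and $1$, and $\lambda=-N_h$, in scalar type $0$. They are simple zeros of the respective determinants. If $e\leq e_*$, then \eqref{EqIN} holds. If $e>e_*$, then $N_h\to1+\frac{2d}{E-2}$ as $h\to0$.
\item Let $e\leq0$ or $e>e_*$. There is $C$ such that for all small $h$, some indicial root lies in $(-C,n-2)$.
\end{enumerate}
\end{thm}

The proof is given in Appendix~\ref{SA}. The failure at $e=0$ was observed numerically in \cite[\S1.2.1]{H}.

\section{Constraint damping on admissible spacetimes}\label{SE}

\subsection{Choice of the constraint damping 1-form}

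\begin{prop}[Existence of $\tau$ and $\psi$]\label{PropE}
Let $g$ be admissible and satisfy {\rm(E)}. Let $v,e\in(0,1)$. There exist $\varphi,\psi_0\in C^\infty(X)$, with $\varphi=vr$ and $\psi_0$ constant for large $r$, such that $\tau=t-\varphi$ has timelike differential and \eqref{EqPos} holds for $\psi=\psi_0$.
\end{prop}

\begin{proof}
Fix $v_0:=\frac12(1+c_s)<v_1<v_2<v_3<1$.

\pfstep{Escape functions which match at infinity.} Choose $R_1>R_0$ so that on $r\geq R_1$ we have $F(v_3\,\dd r)\in(v_0,1)$, and $F(\xi)<v_1$ implies $|\xi|<v_2$. Choose $R_2$ with
\begin{equation}\label{EqR2}
v_2(R_2-R_1+\pi R_1)<v_3(R_2-R_1).
\end{equation}
Apply Lemma~\ref{LemmaEsc} with $K=\{r\leq R_2\}$ and $I=(v_0,v_1)$. The function $\bar\varphi=\max_{j\geq1}\varphi_j$ has slope at most $v_2$ along curves in $R_1\leq r\leq R_2$. By \eqref{EqR2} there is thus a constant $C_*$ with $v_3r+C_*<\bar\varphi$ on $r=R_1$ and $v_3r+C_*>\bar\varphi$ on $r=R_2$.

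Let $\varphi_0\in C^\infty(X)$ equal $v_3r+C_*$ on $r\geq R_1$ and be less than $\bar\varphi$ on $r\leq R_1$. In a collar of $r=R_2$ where $\bar\varphi<\varphi_0$, interpolate between $\varphi_j$ and $\varphi_0-1$, so that $\varphi_j=\varphi_0-1$ on $r\geq R_2$ for all $j\geq1$. Now, on all of $X$,
\begin{equation}\label{EqActive}
\varphi_j(x)=\max_{0\leq i\leq J}\varphi_i(x)\quad\Longrightarrow\quad F(\dd\varphi_j(x))\in(v_0,1).
\end{equation}

\pfstep{The far region.} Suppose that $\dd\varphi=U(r)\,\dd r$, with $U$ between $v$ and $v_3$. For large $r$, the form $\dd\tau$ is uniformly timelike, and
\[
rH=\cN\bigl(U(\dd x^2-\dd r^2)+rU'\,\dd r^2\bigr)+\cO(r^{-\eps_0}).
\]
The tensor $\dd x^2-\dd r^2$ is positive semidefinite with constant nonzero norm. By Lemma~\ref{LemmaConcave}, there are $R_3\geq R_2$ and $\eps_1>0$ such that
\begin{equation}\label{EqFar}
Q_u[H](\eta)\geq cr^{-1}|\eta|^2\qquad\text{if }r\geq R_3\text{ and }|rU'|\leq\eps_1.
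\end{equation}

\pfstep{Smoothing.} For $\delta>0$ put
\[
\varphi^\delta=\delta\log\sum_{j=0}^J\exp(\varphi_j/\delta),\qquad\pi_j=\exp\bigl((\varphi_j-\varphi^\delta)/\delta\bigr).
\]
Then $\sum\pi_j=1$, and
\begin{equation}\label{EqSoft}
\dd\varphi^\delta=\sum\pi_j\,\dd\varphi_j,\qquad\nabla^2\varphi^\delta=\sum\pi_j\nabla^2\varphi_j+\delta^{-1}\sum\pi_j(\dd\varphi_j-\dd\varphi^\delta)^{\otimes2}.
\end{equation}
In particular $\dd\varphi^\delta=v_3\,\dd r$ on $r\geq R_2$.

We now work on $\{r\leq R_3\}$ with $\tau=t-\varphi^\delta$. All constants are independent of small $\delta$. By \eqref{EqActive} and compactness, there are $\eps_2>0$ and $[F_-,F_+]\subset(v_0,1)$ such that $F(\dd\varphi_j)\in[F_-,F_+]$ wherever $\varphi_j\geq\max_i\varphi_i-\eps_2$. Elsewhere $\pi_j\leq\exp(-\eps_2/\delta)$. The convexity of $F$ gives $F(\dd\varphi^\delta)\leq F_++o(1)$ as $\delta\to0$. Hence $\dd\tau$ stays in a fixed compact set of timelike covectors.

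Let $\mathcal V=\sum\pi_j|\dd\varphi_j-\dd\varphi^\delta|^2$. By \eqref{EqSoft} and Lemma~\ref{LemmaConcave},
\[
Q_u[H](\eta)\geq(c\delta^{-1}\mathcal V-C)|\eta|^2.
\]
An index realizing the maximum has $\pi_j\geq(J+1)^{-1}$, so $F(\dd\varphi^\delta)\geq F_--C\sqrt{\mathcal V}$. Since $F_->v_0$, Lemma~\ref{LemmaSuper} and \eqref{EqSound} provide $\mathcal V_0>0$ such that
\[
\dd\varphi^\delta(j[\eta])\geq c|\eta|^2\quad\text{where }\mathcal V\leq\mathcal V_0,\qquad\dd\varphi^\delta(j[\eta])\geq-C|\eta|^2\quad\text{everywhere}.
\]
Let $\Lambda>0$. First choose $\digamma>0$ with $c\digamma-C\geq\Lambda$. Then choose $\delta$ with $c\delta^{-1}\mathcal V_0-C-C\digamma\geq\Lambda$. This gives
\begin{equation}\label{EqNear}
Q_u[H](\eta)+\digamma\,\dd\varphi^\delta(j[\eta])\geq\Lambda|\eta|^2\qquad\text{on }r\leq R_3.
\end{equation}

\pfstep{Conclusion.} Take $\Lambda=1$. Let $\chi(r)\in[0,1]$ equal $1$ for $r\leq R_3$ and $0$ for $r\geq2R_3$. Define $\psi_0$ by $\dd\psi_0=\digamma\chi\,\dd\varphi^\delta$, which is an exact form. By Lemma~\ref{LemmaSuper}, $\dd\psi_0(j[\eta])\geq0$ on $r\geq R_3$.

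Let $\dd\varphi=\dd\varphi^\delta$ on $r\leq2R_3$. Beyond this radius let $\dd\varphi=U\,\dd r$, where $U$ passes monotonically from $v_3$ to $v$ on a finite interval, with $|rU'|\leq\eps_1$. Normalize $\varphi$ to equal $vr$ for large $r$. Then \eqref{EqFar} and \eqref{EqNear} give \eqref{EqPos}.
\end{proof}

From now on we fix this $\tau$ and put $\cd=r^{-1}\dd\tau$.

\begin{lemma}[Further weights]\label{LemmaW}
Let $e\leq e_*$ and $k,\mu\geq0$. Then \eqref{EqPos} holds for some $\psi$ such that $w$ is comparable to $r^{-\mu}(1+t/r)^k$ on $t\geq0$. If $k=0$, then $\psi$ is stationary.
\end{lemma}

\begin{proof}
For large $r$ we have $\dd r(u)=\cN v+\cO(r^{-\eps_0})$ and $|(\dd r)'|=\cN+\cO(r^{-\eps_0})$. Since $v\geq c_s$, \eqref{EqSound} gives $\dd r(j[\eta])\geq-Cr^{-\eps_0}|\eta|^2$.

Let $\chi_1(s)\geq s$ be smooth and nondecreasing, equal to $2$ for $s\leq1$ and to $s$ for $s\geq3$. For large $R$, put $\tilde r=R^2\chi_1(r/R)\geq Rr$ and
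\[
\psi=\psi_0+\mu\log\tilde r-k\log(1+t/\tilde r).
\]
Then
\[
\dd\psi-\dd\psi_0=\Bigl(\mu+\frac{kt}{t+\tilde r}\Bigr)\frac{\tilde r'}{\tilde r}\,\dd r-\frac{k\,\dd t}{t+\tilde r}.
\]
Here $0\leq\tilde r'/\tilde r\leq C/r$ uniformly in $R$, and $\tilde r'=0$ for $r\leq R$. So the value of this form on $j[\eta]$ is at least $-C(\mu+k)R^{-\eps_0}r^{-1}|\eta|^2$. For large $R$ this is absorbed by \eqref{EqPos} for $\psi_0$.
\end{proof}

\subsection{Decay of solutions}

Let $\omega$ be smooth, with compact support in $[0,T]\times X$. The flux of $J$ through $\pa M$ is nonnegative by (O). Integrating \eqref{EqJ} therefore gives
\begin{equation}\label{EqInt}
\Bigl[\int_X\dd t(J)\,\dd x\Bigr]_{t=0}^{t=T}+c\int_0^T\!\!\int_X\frac wrD[\omega]\,\dd x\,\dd t\leq Ch\int_0^T\!\!\int_Xwr|P_h\omega|^2\,\dd x\,\dd t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmIDecay}]
Part (1) follows from \eqref{EqInt} with the weight of Lemma~\ref{LemmaW}.

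For part (2), take a point whose causal future avoids $\pa M$ and has bounded $r$. After a time translation, this future contains a nonempty open subset $\mathcal U$ of $\{t=0\}$. Let $\mathsf n$ be the future unit normal of the level sets of $t$. Solve $\Box_g^\cC\omega=0$ with data $\omega=0$ and $\nabla_{\mathsf n}\omega=\eta\in C_c^\infty(\mathcal U)$. By finite speed of propagation, $\omega$ vanishes near $\pa M$ and is supported over a fixed compact set for $t\geq0$.

The symmetric tensor $\mathsf T=\sfG_g(\delta_g^*+\cC)\omega$ is divergence-free, and $\pa_t$ is Killing. So the integral of $\mathsf T(\pa_t,\mathsf n)$ over the level sets of $t$, with the induced measure, is constant. At $t=0$ the integrand is $\frac12\eta(\pa_t)$, so this constant is nonzero for suitable $\eta$. By Cauchy--Schwarz, $\int_X(|\nabla\omega|^2+|\omega|^2)\,\dd x$ is bounded away from zero.
\end{proof}

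\begin{thm}[Spatially compact domains]\label{ThmCpt}
Let $X$ be compact, and assume {\rm(S)}, {\rm(O)}, and that the causal future of each point meets $\pa M$. Let $e\in(0,1)$ and $k>0$. There is a timelike 1-form $\cd=\dd(t-\varphi(x))$ such that, for small $h$, all smooth solutions of $P_h\omega=0$ satisfy
\[
\int_{\{t\}\times X}D[\omega]\,\dd x\leq C\exp(-kt)\int_{\{0\}\times X}D[\omega]\,\dd x,\qquad t\geq0.
\]
\end{thm}

\begin{proof}
Put $r=1$. Apply the smoothing step of Proposition~\ref{PropE} to the functions given by Lemma~\ref{LemmaEsc} for $K=X$ and $I=(v_0,1)$. The vector field $u$ stays in a compact set which does not depend on $\Lambda$. Hence \eqref{EqNear}, for $\Lambda$ large, gives \eqref{EqPos} for $\psi=\digamma\varphi^\delta-kt$. Now use \eqref{EqInt}.
\end{proof}

\section{Mode stability and zero energy behavior}\label{ST}

A \emph{mode} of frequency $\sigma$ is a 1-form $\omega=\exp(-i\sigma t)\omega_0$, where $\omega_0$ is stationary and of class $H^1$ on compact subsets of $X$.

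\begin{definition}
A mode with $\sigma\neq0$ is \emph{outgoing} if $\exp(-i\sigma r_*)\omega_0\in S^m$ for some $m$ and some real function $r_*(x)$ such that, for some $\eps>0$,
\[
r_*-r\in S^{1-\eps},\qquad\la\dd t-\dd r_*,\dd t-\dd r_*\ra\in S^{-1-\eps}.
\]
\end{definition}

On Kerr one may take $r_*=r+2\bhm\log(r-2\bhm)$. So this includes the outgoing modes of \cite[Definition~6.1]{H}.

\begin{thm}[Mode stability and the sharp gap: precise form]\label{ThmT}
Let $g$ be admissible and satisfy {\rm(E)}. Let $v,e\in(0,1)$, and let $\cd=r^{-1}\dd\tau$ be given by Proposition~\ref{PropE}. Fix $\mu\geq0$ if $e\leq e_*$, and put $\mu=0$ otherwise. For all small $h$, the following holds with $N_h$ as in Theorem~\ref{ThmM}.
\begin{enumerate}
\item {\rm(Uniform estimate.)} Every mode with $\Im\sigma\geq0$ satisfies
\begin{equation}\label{EqRes}
\int_{\{0\}\times X}r^{-\mu-1}\bigl(|\nabla\omega|^2+h^{-1}r^{-2}|\omega|^2\bigr)\dd x\leq Ch\int_{\{0\}\times X}r^{1-\mu}|P_h\omega|^2\,\dd x,
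\end{equation}
provided the left-hand side is finite. The constant is independent of $\sigma$ and $h$.
\item {\rm(Mode stability.)} Outgoing mode solutions with $\Im\sigma\geq0$, $\sigma\neq0$ vanish. So do all mode solutions with $\Im\sigma\geq0$ and $\omega_0=\cO(r^{C_0})$, if $2C_0+n-1<\mu$.
\item {\rm(Zero energy operator.)} For every $\beta\in(-N_h,n-2)$, the map
\[
\hat P_h(0)\colon\{\omega\in H^{1,\beta}\colon\hat P_h(0)\omega\in H^{0,\beta+2}\}\to H^{0,\beta+2}
\]
is invertible.
\item {\rm(Sharp growth.)} The stationary solutions of size $\cO(r^{N_h})$ form a one-dimensional space, in which only $0$ is of size $o(r^{N_h})$.
\end{enumerate}
\end{thm}

Theorem~\ref{ThmI} follows from this and Theorem~\ref{ThmM}.

\begin{proof}
\pfstep{Part (1).} Use the stationary weight comparable to $r^{-\mu}$ given by Proposition~\ref{PropE} or Lemma~\ref{LemmaW}. Suppose first that $\omega_0\in C_c^\infty(X)$; its support may meet $\pa X$. Each integrand in \eqref{EqInt} is $\exp(2t\Im\sigma)$ times a stationary function. The first term is therefore nonnegative, and \eqref{EqRes} follows.

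In general, assume both sides of \eqref{EqRes} are finite. Let $\chi_R=\chi(r/R)$, where $\chi\in C_c^\infty$ equals $1$ on $[0,1]$. For fixed $h$, we have $[P_h,\chi_R]\omega=\cO(r^{-1}|\nabla\omega|+r^{-2}|\omega|)$, with support in $r\geq R$. Its contribution to the right-hand side tends to $0$ as $R\to\infty$. So we may assume that $\omega_0$ has compact support.

Now mollify in charts, using near $\pa X$ a mollifier which samples only points of $X$. By Friedrichs' lemma, the commutator of a second order operator with the mollifier, applied to an element of $H^1$, tends to $0$ in $L^2$. Hence both sides of \eqref{EqRes} converge.

\pfstep{Part (2).} If $\omega_0=\cO(r^{C_0})$, elliptic estimates on unit balls near infinity give the same bound for its derivatives, and part (1) applies.

For outgoing modes we argue as in the proof of \cite[Theorem~6.2]{H}. Write $\omega=\exp(-i\sigma(t-r_*))\omega_1$ with $\omega_1\in S^m$, and assume $\eps\leq\eps_0$. Multiplying $P_h\omega=0$ by $r/(-2i\sigma)$ gives
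\[
\Bigl(r\pa_r+\frac{n-1}2+h^{-1}\mathsf S\Bigr)\omega_1\in S^{m-\eps}.
\]
Here $\mathsf S$ depends only on $x/r$. In terms of the Minkowskian $u$, $B$, $j$, it is the $B$-symmetric matrix with $B(\mathsf S\eta,\eta)=\sqrt{1-v^2}\,(\dd t-\dd r)(j[\eta])$. It is positive definite by \eqref{EqSound}.

Fix $\eps'>0$ below the spectrum of $h^{-1}\mathsf S$. Integration along rays improves $m$ to $\max(m-\eps,-\frac{n-1}2-\eps')$. After finitely many steps we reach $m<-\frac{n-1}2$. Then part (1) with $\mu=0$ gives $\omega=0$.

\pfstep{Part (3) for $\beta_0=\frac{n-3}2$.} Injectivity is \eqref{EqRes} for $\sigma=0$, $\mu=0$. Given a stationary $\mathsf f\in C_c^\infty(X)$, solve $P_h\omega=\mathsf f$ with zero Cauchy data. Let
\[
\omega_T=T^{-1}\int\phi(t/T)\,\omega(t,\cdot)\,\dd t,\qquad\phi\in C_c^\infty((0,1)),\quad\int\phi=1.
\]
By \eqref{EqInt}, $\|\omega_T\|_{H^{1,\beta_0}}\leq C\|\mathsf f\|_{H^{0,\beta_0+2}}$ uniformly in $T$. Integration by parts in $t$ shows that $\hat P_h(0)\omega_T\to\mathsf f$ in distributions as $T\to\infty$. A weak limit of $\omega_T$ is thus a solution obeying the same bound. General $\mathsf f$ are treated by density.

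\pfstep{Part (3) in general.} Both $\beta$ and $\beta_0$ lie in the gap. By \S\ref{SsKb}, $P_\infty$ is invertible for both weights, and on the intersection of the two spaces. By (F) and a Neumann series, so is
\[
P_R=P_\infty+(1-\chi_R)(\hat P_h(0)-P_\infty)
\]
for large $R$. Applying this to $\omega$ cut off to large $r$, and using elliptic regularity, we conclude: if $\hat P_h(0)\omega\in L^2$ has compact support, then $\omega\in H^{1,\beta}$ if and only if $\omega\in H^{1,\beta_0}$. This proves injectivity.

For surjectivity, first solve the equation near infinity using $P_R^{-1}$. The remaining error has compact support. Solve it away in $H^{1,\beta_0}$; by the preceding observation, the correction lies in $H^{1,\beta}$.

\pfstep{Part (4).} Let $r^{N_h}\phi_*$ span the kernel of $P_\infty$ at the root $-N_h$. Choose $\eps\in(0,\eps_0/2)$ so that no other root has real part within $\eps$ of $-N_h$. A solution $\omega=\cO(r^{N_h})$ lies in $H^{2,-N_h-\eps}$ near infinity. By (F), we have $P_\infty((1-\chi_R)\omega)\in H^{0,-N_h+\eps+2}$. Since the root is simple, \S\ref{SsKb} gives
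\[
\omega=A(1-\chi_R)r^{N_h}\phi_*+\tilde\omega,\qquad A\in\mathbb C,\quad\tilde\omega\in H^{1,-N_h+\eps}.
\]
If $\omega=o(r^{N_h})$, then $A=0$. If $A=0$, then $\omega=0$ by part (3).

Conversely, $\hat P_h(0)((1-\chi_R)r^{N_h}\phi_*)$ lies in $S^{N_h-2-\eps_0}$, so part (3) produces a solution with $A=1$. Elliptic estimates on dyadic annuli show that it is $\cO(r^{N_h})$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{ThmM}}\label{SA}

We use the notation of \S\ref{SM}. For fixed $l$ and $\kappa\to0$, we have locally uniformly in $y$
\begin{equation}\label{EqLim}
\Theta\to(2-E)y+dE,\qquad\cP\to y\bigl[(y+1)\bigl((2-E)y+dE\bigr)+(\te-e)L\bigr].
\end{equation}

\subsection{Failure of the gap}

If $e<0$ or $e>e_*$, the limit of $\Theta$ has the simple positive zero $dE/(E-2)$. So $\Theta$ has a real zero nearby. If $e=0$, take $l=2$. For small $\kappa$ we have $\cP|_{y=0}<0$ by \eqref{EqP0} and $\cP|_{y=1}>0$ by \eqref{EqLim}. So there is a zero in $(0,1)$. This proves part (2).

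From now on $e\in(0,1)$. In particular $\te>e$.

\subsection{The edge of the gap}

If $E>2$, let $y_h$ be the zero of $\Theta$ which tends to $dE/(E-2)$.

If $E\leq2$, let $z_0\in[0,1)$ be the smaller root of $z^2-(3-e)z+2-E$. As polynomials in $z$,
\begin{equation}\label{EqResc}
\begin{aligned}
\kappa\Theta(z/\kappa)&=z\bigl(z^2-(3-e)z+2-E\bigr)+\cO(\kappa)&&(E<2),\\
\Theta(z/\sqrt\kappa)&=2d-(3-e)z^2+\cO(\sqrt\kappa)&&(E=2).
\end{aligned}
\end{equation}
Hence $\Theta$ has a real zero $y_h$ with $\Theta'(y_h)<0$ and
\[
y_h=z_0/\kappa+\cO(1)\quad(E<2),\qquad y_h=\sqrt{a_0/\kappa}+\cO(1),\quad a_0:=\frac{2d}{3-e}\quad(E=2).
\]
In all cases $y_h$ is simple, and $N_h:=y_h-(n-2)$ has the stated asymptotics.

It remains to find all roots in $0\leq\Re y\leq y_h$. In vector type, $\sx+1$ has one negative zero and one zero which is at least $d+\kappa^{-1}>y_h$. So only scalar types matter.

\subsection{A numerical range estimate}

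We have
\[
\mathsf M=\kappa\bigl(L+(d-1)y-y^2\bigr)+yA_1+\sqrt LA_2+A_0+\cO\bigl(\kappa(1+\sqrt L)\bigr),
\]
where
\[
A_1=\begin{pmatrix}1&1&0\\\te&2-e&0\\0&0&1\end{pmatrix},\quad A_2=\begin{pmatrix}0&0&-1\\0&0&-1\\\te&-e&0\end{pmatrix},\quad A_0=\begin{pmatrix}0&0&0\\-d\te&de&0\\0&0&1\end{pmatrix}.
\]
We use the inner product with matrix
\[
\begin{pmatrix}\te+s&-s&0\\-s&s-e&0\\0&0&1\end{pmatrix},\qquad s=\frac{1+e}{1-v^2}.
\]
It has determinant $\te$ and is positive definite. For this inner product, $A_1$ is self-adjoint and $A_2$ is skew-adjoint. Let $m(a)$ be the least eigenvalue of $aA_1+\frac12(A_0+A_0^*)$. If $\cP$ vanishes at $y=a+ib$ with $a\geq0$, then pairing with a null vector of $\mathsf M$ and taking real parts gives
\begin{equation}\label{EqNum}
\tfrac12\kappa(L+b^2)\leq\kappa a^2-m(a)+C\kappa.
\end{equation}

For $E\leq2$, the least eigenvalue of $A_1$ is $z_0$, so $m(a)\geq z_0a-C$. For $E=2$, the right and left kernels of $A_1$ are spanned by $(1,-1,0)^T$ and $(\te,-1,0)$. The compression of $A_0$ to $\ker A_1$ is therefore $2d/(\te+1)=a_0$, and $m(a)\to a_0$ as $a\to\infty$.

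\subsection{Scalar type roots in the strip}

Consider a sequence $\kappa\to0$, with degrees $l$ and zeros $y=a+ib$ of $\cP$ satisfying $0\leq a\leq y_h$. It suffices to show that along a subsequence, either $y=0$ and $l\leq1$, or $y=y_h$ and $l=0$. We pass to subsequences freely.

\pfstep{Case 1: $a\to\infty$.} Then $E\leq2$. If $E<2$, then \eqref{EqNum} gives
\[
\tfrac12\kappa(L+b^2)+a(z_0-\kappa a)\leq C.
\]
The second term is bounded below, because $a\leq y_h$. So $\kappa(L+b^2)=\cO(1)$ and $\kappa a\to z_0$. If $E=2$, then $\kappa a^2\leq a_0+o(1)$, and \eqref{EqNum} gives $\kappa(L+b^2)\to0$ and $\kappa a^2\to a_0$.

In both cases $y/y_h\to1$, $\kappa L=\cO(1)$, and $\kappa y\to z_0$. With $\xi$ as in \eqref{EqTheta}, we have $\xi\to1-z_0>0$, so $\sx=y\xi+\kappa L$ tends to infinity. Moreover
\[
\cP_0=y\Theta(y)+\kappa L\bigl(2y\xi+\kappa L+(1-e)y+d(e+\kappa)\bigr).
\]
Dividing \eqref{EqDet} by $\sx+1+(2-d)\kappa$, we obtain
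\[
y\Theta(y)+L\bigl(c_0+o(1)\bigr)=0,\qquad c_0=z_0(3-e-2z_0)+\te-e>0.
\]
By \eqref{EqResc}, $\Theta(y)=(y-y_h)\Theta'(y_h)(1+o(1))$. Therefore
\[
y-y_h=\frac{c_0L\,(1+o(1))}{y_h|\Theta'(y_h)|}.
\]
Since $\Re y\leq y_h$, this forces $L=0$ and $y=y_h$.

\smallskip
In the remaining cases $a$ is bounded. Then $\kappa(L+b^2)$ is bounded by \eqref{EqNum}, and we may assume that it converges to some $\eta\geq0$. Since $\kappa b\to0$, we have $\sx-y\to\eta$.

\pfstep{Case 2: $a$ is bounded and $|b|\to\infty$.} Dividing \eqref{EqDet} by $\sx$ and using $\kappa L=\cO(1)$, we get
\[
0=(2-E)y^2+\bigl((3-e)\eta+2+(d-1)E\bigr)y+(\te-e)L+o(|b|).
\]
If $E\leq2$, the imaginary part of the right-hand side, divided by $b$, is at least $2+o(1)$. If $E>2$, the real part is at least $(E-2+o(1))b^2$. Both are impossible.

\pfstep{Case 3: $y$ converges.} If $l\to\infty$, then $\kappa L\to\eta$, and $\cP/L$ converges locally uniformly to the polynomial $(\te-e)(y+\eta)$. Since $a\geq0$, this forces $\eta=0$ and $y\to0$.

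Otherwise we may take $l$ constant and use \eqref{EqLim}. For $E\leq2$, the bracket there has a nonnegative quadratic coefficient and positive linear and constant coefficients. So it has no zeros in $\Re y\geq0$, and $y\to0$. For $E>2$, it has one zero $\leq-1$ and one simple zero $\geq dE/(E-2)$, with equality only for $l=0$. By Hurwitz's theorem, either $l=0$ and $y=y_h$, or again $y\to0$.

Suppose then that $y\to0$. In each of these situations, the real polynomials $\cP/(1+L)$ converge to a polynomial which vanishes at $0$ and has positive derivative there. So $\cP$ has exactly one zero near $0$. This zero is real and simple, and its sign is opposite to that of $\cP|_{y=0}$. By \eqref{EqP0} it is negative for $l\geq2$, which is excluded, and it equals $0$ for $l=0,1$. This proves part (1). \qed

\end{document}
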